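\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dbf}{\operatorname{dbf}}
\newcommand{\spd}{\operatorname{speed}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\mathrm{root}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A Polynomial-Time Approximation Scheme for\\ Partitioned EDF Scheduling of Sporadic Task Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partitioned scheduling asks whether sporadic tasks can be assigned to \(m\) identical preemptive processors so that earliest deadline first (EDF) meets every deadline. We prove that this problem has a polynomial-time approximation scheme with respect to processor speed. For every fixed \(\eps>0\), a deterministic polynomial-time algorithm either finds an assignment that is schedulable at speed \(1+\eps\) or correctly reports that none is schedulable at speed one. The number of processors is part of the input, deadlines are arbitrary, and all parameters are encoded in binary. Earlier polynomial-time algorithms guaranteed a factor above \(2.5\) for large \(m\), and earlier approximation schemes were polynomial only when the ratio of the largest to the smallest deadline was bounded by a constant. The algorithm is a dynamic program over summaries of logarithmic length. The main work is to prove that such summaries exist, using a Gaussian relinking of an optimal solution and a rounding rule for histograms.
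\end{abstract}

\noindent\textbf{Keywords:} real-time scheduling, sporadic tasks, partitioned scheduling, demand bound function, resource augmentation, approximation scheme

\section{Introduction}

Given a collection of sporadic tasks and \(m\) identical processors, how fast must the processors be so that every task can be bound to one of them without a deadline miss? The central result of this paper is that this speed, and an assignment attaining it, can be approximated within any fixed factor \(1+\eps\) in polynomial time. No restriction is placed on the task parameters or on \(m\).

\subsection{Motivation}

Exact design questions for sporadic tasks are hard in two ways. There are exponentially many designs, and checking even one of them is coNP-complete. \citet{harbourne2026} show that the two difficulties can compound: selecting a sufficiently valuable feasible task set for one processor is \(\Sigma_2^P\)-complete. They leave approximation and multiprocessor platforms as further questions.

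Partitioning is the basic multiprocessor design question of this kind. For implicit deadlines it is makespan minimization, which has had a polynomial-time approximation scheme (PTAS) since \citet{hochbaum1987}. For constrained and arbitrary deadlines, the known results give either a constant factor or a scheme for restricted parameters; see the survey table of \citet{chen2018}.

\subsection{Problem Overview}

A set of tasks is schedulable on a processor of speed \(s\) exactly when its demand in every window of length \(\ell\) is at most \(s\ell\). Up to a small error, it suffices to test geometrically spaced lengths, which we call \emph{scales}. A task then affects a constant number of scales near its deadline in an irregular way, and it adds its utilization to every later scale.

\subsection{Why the Deadline Ratio Is the Obstacle}

The irregular part of a processor's demand can be stored in a constant-size state. Its utilization cannot. A processor may receive a dense task of tiny utilization at each of polynomially many scales. Rounding its total after every scale accumulates too much error, while recording the totals of all \(m\) processors accurately takes too many bits. The tasks cannot be treated as a fluid either, because each of them fills much of a processor near its own deadline.

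We instead summarize intervals of scales along a balanced binary tree. A polynomial running time allows only logarithmically many bits per summary, and the errors must remain small over logarithmically many levels. Most of the paper is devoted to meeting both requirements at once.

\subsection{Contributions}
\begin{itemize}
\item We give a deterministic PTAS for partitioned EDF scheduling of arbitrary-deadline sporadic tasks on identical processors (Theorem~\ref{thm:main}).
\item We derive it from a PTAS for a general min--max problem, in which many identical tokens move through a constant number of states and accumulate charges (Theorem~\ref{thm:token}).
\item We prove a relinking lemma for this problem. In any interval, the small charges of a near-optimal solution can be averaged within a number of groups that is only the square root of a logarithm of the input size (Lemma~\ref{lem:relink}).
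\end{itemize}

\subsection{Organization}

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:model} defines the problem. Section~\ref{sec:reduction} reduces it to a token system. Section~\ref{sec:overview} introduces the summaries and lists the proof obligations. Section~\ref{sec:search} shows how to test and use summaries. Sections~\ref{sec:relink} and~\ref{sec:short} prove that short summaries exist. Section~\ref{sec:main} states the main theorem, and Sections~\ref{sec:discussion} and~\ref{sec:conclusion} discuss it and conclude.

\section{Related Work}
\label{sec:related}

Three lines of work concern the same scheduling model, and a fourth supplies tools.

\subsection{Constant Speedup Factors}

\citet{baruah2005} introduced deadline-monotonic partitioning. \citet{chen2011} proved speedup factors of \(3-1/m\) for arbitrary deadlines and \(2.6322-1/m\) for constrained deadlines, and an asymptotic lower bound of \(2.5\) for that algorithm. The constrained-deadline constant was lowered to \(2.5556\) by \citet{han2018} and to \(2.5380\) by \citet{liu2021}. These bounds hold even against schedules that migrate jobs. To our knowledge, they were also the best polynomial-time guarantees against an optimal partition, which is the benchmark here.

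\subsection{Approximation Schemes}

Let \(\lambda=D_{\max}/D_{\min}\). \citet{baruah2011} gave a PTAS when the ranges of all three task parameters are bounded. \citet{chen2012} required only that \(\lambda\) be constant, using the vector scheduling scheme of \citet{chekuri2004}. The closest earlier result is due to \citet{bansal2014}. Their running time is exponential in \(\log\lambda\), and it is quasi-polynomial when \(\lambda\) is polynomially bounded. The description of a task by a short window followed by a constant tail comes from this line of work and from the approximate demand bounds of \citet{albers2004}.

\subsection{Hardness}

Uniprocessor feasibility is coNP-hard \citep{eisenbrand2010}, even in the strong sense \citep{ekberg2015}. \citet{ekberg2021} relate partitioning to the polynomial hierarchy, and \citet{harbourne2026} do so for task selection. Adding processors instead of speed does not give an asymptotic PTAS unless \(\mathrm P=\mathrm{NP}\) \citep{chen2012,chen2018}.

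\subsection{Borrowed Techniques}

We use linear grouping \citep{vega1981}, rounding with bounded column sums \citep{beck1981,karp1987}, and an exponential potential as a pessimistic estimator \citep{raghavan1988}. Lemma~\ref{lem:test} adapts the halving method of \citet{jansen2023} for integer programs. The near-constancy of a Gaussian sum over a fine lattice is the smoothing phenomenon of \citet{micciancio2007}. All the statements we need from these sources are proved below.

\section{Model and Problem Definition}
\label{sec:model}

This section fixes the task model, the schedulability criterion, and the objective.

\subsection{Task Model}

A \emph{sporadic task} \citep{mok1983} is a triple \(\tau_i=(C_i,D_i,T_i)\) of positive rationals: an execution time, a relative deadline, and a minimum separation between releases. Its utilization is \(u_i=C_i/T_i\). No relation between \(D_i\) and \(T_i\) is assumed. Tasks are independent and fully preemptible. We scale time so that every \(D_i\ge1\).

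\subsection{Feasibility Criterion}

For a task set \(A\), define
\[
\dbf(A,\ell)=\sum_{\tau_i\in A}\max\Bigl\{0,\Bigl\lfloor\frac{\ell-D_i}{T_i}\Bigr\rfloor+1\Bigr\}C_i,
\qquad
\spd(A)=\sup_{\ell>0}\frac{\dbf(A,\ell)}{\ell}.
\]

\begin{theorem}[\citealp{baruah1990}]
\label{thm:dbf}
EDF meets all deadlines of \(A\) on one processor of speed \(s\) if and only if \(\spd(A)\le s\).
\end{theorem}

\subsection{Partitioning Problem}

\begin{definition}[Partition]
An instance consists of \(n\) tasks and a number \(m\le n\) of processors. A \emph{speed-\(s\) partition} divides the tasks into sets \(A_1,\ldots,A_m\) with \(\spd(A_j)\le s\) for every \(j\).
\end{definition}

Throughout the proofs, \(\eps\) is a power of \(1/2\) below a sufficiently small absolute constant. The notation \(O(\cdot)\) hides absolute constants. The notation \(O_\eps(\cdot)\) also hides dependence on \(\eps\) and on the state set \(Q\) defined below. We write \(\log\) for the binary logarithm.

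\section{Reduction to a Token System}
\label{sec:reduction}

We first discretize demand, then remove very small tasks, and finally express each processor as a finite-state machine with an account for utilization.

\subsection{Demand Profiles}

Put \(\ell_k=(1+\eps)^k\) for integers \(k\ge0\), and let \(w\) be the least integer with \((1+\eps)^{w-1}\ge1/\eps\). An object with \emph{scale} \(k_0\), \emph{window} \(v\in\mathbb R_{\ge0}^{w}\), and \emph{tail} \(u\) has the \emph{profile}
\[
f(k)=\begin{cases}0,&k<k_0,\\ v(k-k_0),&k_0\le k<k_0+w,\\ u,&k\ge k_0+w.\end{cases}
\]
The \emph{load} of a set of objects is the maximum over \(k\) of the sum of their profiles.

The scale \(k_i\) of \(\tau_i\) is the least \(k\) with \(\ell_k\ge D_i\), and its tail is \(u_i\). Its window is \(v_i(r)=\dbf(\{\tau_i\},\ell_{k_i+r})/\ell_{k_i+r}\) for \(0\le r<w-1\), and \(v_i(w-1)=u_i\).

\begin{lemma}[Profiles]
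\label{lem:profile}
Every task set satisfies \((1-\eps)\load(A)\le\spd(A)\le(1+3\eps)\load(A)\).
\end{lemma}

\begin{proof}
The profile of \(\tau_i\) equals \(\dbf(\{\tau_i\},\ell_k)/\ell_k\) for \(k<k_i+w-1\). For larger \(k\) it equals \(u_i\), and then \(D_i\le\eps\ell_k\), so
\[
(1-\eps)u_i\ell_k\le\dbf(\{\tau_i\},\ell_k)\le u_i\ell_k+C_i.
\]
This gives the first inequality. The execution times of the tasks with \(D_i\le\eps\ell_k\) sum to at most \(\dbf(A,\eps\ell_k)\le\eps\ell_k\spd(A)\). Since demand is monotone and vanishes below length one,
\(\spd(A)\le(1+\eps)(\load(A)+\eps\spd(A))\). The speed is finite, and the second inequality follows.
\end{proof}

\subsection{Grouping Small Tasks}

\begin{lemma}[Rounding with bounded column sums]
\label{lem:round}
Consider a fractional assignment of objects to bins and a family of linear forms in the assignment variables. Suppose that the absolute values of the coefficients of each variable sum to at most \(\Delta\). Then some integral assignment changes every form by at most \(2\Delta\).
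\end{lemma}

\begin{proof}
Suppose that \(F>0\) variables are fractional. They belong to at most \(F/2\) objects. Fewer than \(F/2\) forms have absolute coefficients summing to more than \(2\Delta\) on them. We can therefore move these variables, preserving those forms and each object's total, until another variable is integral. Repeat. Once a form ceases to be preserved, it changes by at most \(2\Delta\).
\end{proof}

\begin{lemma}[Items]
\label{lem:items}
There is a constant \(g\le\eps^2\), depending only on \(\eps\) and with \(\eps/g\) integral, for which the tasks can be grouped in polynomial time into \emph{items} with the following properties. Each item has a window in \((g\mathbb Z_{\ge0})^w\), and its profile dominates the sum of the profiles of its tasks. If the tasks have a speed-one partition, then the items have a partition with loads \(1+O(\eps)\).
\end{lemma}

\begin{proof}
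Call \(\|v\|_\infty\) the \emph{size} of an object. The tail of a task is at most its size. In a set of load at most \(2\), the objects whose windows cover a given index have total size at most \(4w\), because those windows lie within \(2w\) indices. Fix a speed-one partition for the analysis. Its loads are at most \(1+2\eps\).

\step{Bundles.}
Round \(v_i/\|v_i\|_\infty\) up to multiples of \(\eps/w\), obtaining a \emph{direction} \(\hat v_i\), and replace \(v_i\) by \(\|v_i\|_\infty\hat v_i\). Loads grow by at most \(4\eps\). There are at most \(c_0=(w/\eps+1)^w\) directions. Put \(\gamma=\eps^2/(wc_0)\). Every task of size above \(\eps\gamma\) becomes an item.

Divide the other tasks into families with equal scale and direction \(\hat v\). Sort each family by nonincreasing ratio of tail to size. Cut it into consecutive bundles \(B_1,B_2,\ldots\) of total size in \([\gamma,(1+\eps)\gamma]\), except that the last may be smaller. Each bundle becomes an item with window \((1+\eps)\gamma\hat v\) and with the total tail of its tasks. By the sorting, the tail of a bundle is at most \(1+\eps\) times the tail of any earlier bundle.

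\step{A fractional assignment.}
Let \(H=1/\eps\). Distribute each of \(B_1,\ldots,B_{H+1}\) in proportion to the processors' shares of the tail of \(B_1\cup\cdots\cup B_H\). For \(b>H+1\), distribute \(B_b\) in proportion to their shares of the size of \(B_{b-1}\). By the sorting, each processor receives at most \(1+2\eps\) times its original tail from the family. If it originally held size \(x\) from the family, it receives at most \(H+1+x/\gamma\) bundles.

\step{An integral assignment.}
For each processor and family, take the form \(\gamma\) times the number of bundles received. Also, for each processor, order all bundles by scale and cut them into runs whose fractionally assigned tail lies in \([\eps,\eps+2\gamma]\), the last possibly smaller. There are \(O(1/\eps)\) runs. Take the assigned tail of each run as a form. Apply Lemma~\ref{lem:round} with \(\Delta=3\gamma\).

The tail received from any prefix of scales grows by \(O(\gamma/\eps)+\eps+2\gamma=O(\eps)\). At most \(wc_0\) families have a window covering a given index. Each contributes at most \(1+\eps\) times its original amount, plus \(O(\gamma/\eps)\). Hence all loads are \(1+O(\eps)\).

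Finally, round all windows up to multiples of \(g=\eps^2\gamma/w\). Every item has size at least \(\eps\gamma\), so at most \(4w/(\eps\gamma)\) items on a processor cover any index. This last step adds at most \(4\eps\).
\end{proof}

\subsection{Utilization Accounts}

\begin{definition}[Token system]
A \emph{token system} has a finite state set \(Q\), a number \(M\) of tokens, and \(L\) steps. Each step has an explicit list of \emph{moves}. A move is a multiset of \(M\) triples \((q,q',c)\) with \(q,q'\in Q\) and a rational \emph{charge} \(c\ge0\); at most one of its charges is nonzero. A \emph{run} chooses one move per step and links the chosen triples into \(M\) paths. Each path uses one triple per step, and consecutive triples agree on their common state. The paths are the \emph{tokens}, and the \emph{cost} of a token is its total charge.
\end{definition}

\begin{lemma}[Accounts]
\label{lem:accounts}
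In polynomial time one can construct a token system, with \(Q\) depending only on \(\eps\), that has two properties. If the tasks have a speed-one partition, then some run has all costs at most \(1\). Conversely, a run with all costs at most \(x\), where \(x\ge1\), yields in polynomial time a partition with loads at most \((1+O(\eps))x\).
\end{lemma}

\begin{proof}
Let \(Z_0=1+O(\eps)\) be the load bound of Lemma~\ref{lem:items}, and put \(Z=(1+\eps)Z_0+\eps\le2\). For \(k=0,1,\ldots\), up to the largest scale, create one step for each item of scale \(k\), followed by a step that advances the scale.

At scale \(k\), the state of a processor is a vector \((R_0,\ldots,R_w)\) of multiples of \(g\) in \([0,Z]\). For \(r<w\), \(R_r\) is the load reserved at index \(k+r\), and \(R_w\) is reserved at all later indices. Initially every entry is \(\eps\) and the processor has one empty \emph{account}. Advancing replaces the vector by \((R_1,\ldots,R_w,R_w)\).

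At the step of an item with window \(v\) and tail \(u\), one processor adds \(v\) to \((R_0,\ldots,R_{w-1})\). It then does one of two things:
\begin{itemize}
\item It \emph{keeps} its account and charges \(u\) to it.
\item It \emph{renews}: it chooses \(d\in g\mathbb Z_{\ge0}\), charges \(\max\{u-d,0\}\) to its account, closes that account, opens an empty one, and adds \(d+\eps\) to \(R_w\).
\end{itemize}
All entries must remain at most \(Z\). Every account is thus backed by a reservation of \(\eps\). If all accounts total at most \(x\eps\), the load at each index is at most \(x\) times the amount reserved there, and so at most \(xZ\).

Conversely, follow a partition with loads at most \(Z_0\). Keep an account while its total stays at most \(\eps\). Otherwise renew with the least \(d\) that keeps it at most \(\eps\). If the account held \(o\) before this item, then \(o+u>\eps\) and \(d+\eps<o+u+g\le(1+\eps)(o+u)\). Hence no reservation exceeds \((1+\eps)Z_0+\eps=Z\).

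A processor opens at most \(2/\eps\) accounts. Use \(M=2m/\eps\) tokens, one per possible account, and add the states \emph{unused} and \emph{closed} to the vectors above. An open account carries its processor's state. A renewal sends one token to \emph{closed} and one unused token to the new state. List the moves for every distribution of the tokens over \(Q\), allowing only the initial distribution in the first step. There are polynomially many. Divide all charges by \(\eps\). From any run, the processors are recovered by following the tokens and switching to the new token at each renewal.
\end{proof}

\section{Algorithm Overview}
\label{sec:overview}

It remains to find a run whose costs are almost as small as possible. This section defines the objects over which the algorithm searches.

\subsection{Tables and Certificates}

By appending steps that change nothing, assume that \(L=2^h\ge M\) and \(h\ge\eps^{-3}\), with \(h\) as small as possible. Let \(\beta\) be the power of two in \([h/\eps^3,2h/\eps^3)\). Scale the charges so that the promised run has all costs at most \(\beta\). Note that \(2^{O_\eps(\beta)}\) is polynomial in the input size.

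Place a complete binary tree over the steps. A node \(I\) is identified with its interval of steps, and leaves have height zero. The \emph{end states} of a token at \(I\) are its states just before and just after \(I\).

A \emph{slot} is a triple \((q,q',t)\), where \(t\) is its \emph{value}. A \emph{table} is a multiset of \(M\) slots. It is stored as a list of \emph{classes}, each with a state pair, a value, and a count. Counts may be zero, and different classes may have equal values.

\begin{definition}[Derivation and certificate]
A table \(\sigma\) is \emph{derived} from \(\sigma'\) and \(\sigma''\) if it can be obtained in three stages.
\begin{enumerate}
\item Match the slots of \(\sigma'\) and \(\sigma''\), replacing each matched pair \((q,x,t'),(x,q',t'')\) by \((q,q',t'+t'')\).
\item Divide the results into \emph{pools}, each with a common state pair. Give all slots of a pool a value \(v\) with \(e^v\ge\avg e^t\), the average being over their old values.
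\item Raise values arbitrarily.
\end{enumerate}
A \emph{certificate} assigns a table to every node. At a leaf, the table is a listed move with its charges raised. At every other node, it is derived from the tables of the left and right children.
\end{definition}

\subsection{Short Tables}

For \(v\ge\eps^2\), let \(P(v)\) be the least power of two \(P\ge\eps^{-3}\) with \(v\ge\beta/P^6\). This function is nonincreasing, \(P(2v)\ge P(v)/2\), and \(P(v)^2\le\beta\). In particular, each threshold \(\beta/P^6\) in its range is a multiple of \(P^{-4}\).

Classes have two kinds. A \emph{wide} class has a value \((1+1/\beta)^r/L\) for an integer \(r\ge0\). A \emph{narrow} class has a value \(v\in[\eps^2,4\beta]\) that is a multiple of \(P(v)^{-6}\). A narrow value is \emph{plain} if it is a multiple of \(P(v)^{-4}\). Every \(t\in[\eps^2,4\beta]\) is within \(P(t)^{-4}\) of the next plain value.

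A table is encoded by listing, for each state pair and kind, its classes in order of value. A wide value is given by \(r\). A narrow value is given by its difference from the preceding value \(u\) (initially \(\eps^2\)), in units of \(P(u)^{-6}\). A count is written as \(a\cdot2^k\), with \(a\) in binary and the change in \(k\) from the preceding class in signed unary. Binary integers are self-delimiting, so \(a\) takes \(O(\log(a+2))\) bits.

\begin{definition}[Short table and tidy derivation]
Let \(C=O_\eps(1)\) be the constant supplied by Section~\ref{sec:short}. A table is \emph{short} if it has at most \(C\sqrt\beta\) wide classes, all of value at most \(2\beta\), its narrow classes satisfy \(\sum\log P(v)\le C\beta\), and it has a code of at most \(C\beta\) bits.

A derivation of \(\sigma\) is \emph{tidy} if its pools correspond to distinct classes of \(\sigma\), with the same state pairs and values, and each pool satisfies the condition for its kind:
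\begin{itemize}
\item wide: \((1+1/\beta)\ln\avg e^t\le v\);
\item narrow: either every \(t\le v\), or every \(t\le v+1\) and \(\ln\avg e^t\le v-3P(v)^{-6}\).
\end{itemize}
\end{definition}

The short tables can be enumerated in polynomial time by decoding all strings of at most \(C\beta\) bits.

\subsection{Roadmap}

There are three proof obligations.
\begin{enumerate}
\item \emph{Turn a certificate into a run.} Lemma~\ref{lem:realize} does so with an additive loss of \(\ln M\).
\item \emph{Find tidy derivations.} Lemma~\ref{lem:test} does so in polynomial time for short tables.
\item \emph{Show that a good certificate of short tables exists.} Lemma~\ref{lem:relink} marks a few steps of each token. Intervals without a mark are stored in wide classes (Lemma~\ref{lem:passive}), and the others in narrow classes (Lemma~\ref{lem:active}).
\end{enumerate}
Randomness is used only for the third obligation, and never by the algorithm.

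\begin{table}[ht]
\caption{Notation for the token algorithm.}
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Symbol & Meaning\\
\midrule
\(Q,M\) & state set and number of tokens\\
\(L=2^h\) & number of steps\\
\(\beta=\Theta(h/\eps^3)\) & cost bound of the promised run\\
\(P(v)\) & precision parameter at value \(v\)\\
\(a_I(j)\) & unrounded value of token \(j\) at node \(I\)\\
\(t_I(j)\) & value of token \(j\) in the table of node \(I\)\\
\bottomrule
\end{tabular}
\end{table}

\section{Using and Testing Derivations}
\label{sec:search}

This section contains the two algorithmic lemmas.

\subsection{Realization Lemma}

\begin{lemma}[Realization]
\label{lem:realize}
Given a certificate of short tables and its derivations, with all root slots of value at most \(t^*\), one can compute in polynomial time a run with all costs at most \(t^*+\ln M\).
\end{lemma}

\begin{proof}
We prove the following by induction on the height of \(I\). Given positive weights \(\omega_j\) on the slots of its table, with values \(t_j\), we can choose moves in \(I\) and link them into one path per slot, with that slot's end states, so that
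\[
\sum_j\omega_je^{\mathrm{cost}_j}\le\sum_j\omega_je^{t_j}.
\]
At a leaf, use the move underlying the table.

At an internal node, reassign the matched pairs of each pool to that pool's slots, giving smaller sums \(t'+t''\) to larger weights. This respects the end states. By Chebyshev's sum inequality and the definition of a pool,
\(\sum\omega_je^{t'_j+t''_j}\le\sum\omega_je^{t_j}\). Solve the left child with weights \(\omega_je^{t''_j}\), obtaining costs \(c'_j\). Then solve the right child with weights \(\omega_je^{c'_j}\). Concatenating the paths proves the claim.

Use unit weights at the root. Every token then has \(e^{\mathrm{cost}}\le Me^{t^*}\). The procedure only sorts the logarithms of the weights, which are rational numbers of polynomial length.
\end{proof}

\subsection{Testing Lemma}

\begin{lemma}[Testing]
\label{lem:test}
There is a polynomial-time procedure that takes three short tables and either fails or returns a derivation of the third from the first two. It does not fail if a tidy derivation exists.
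\end{lemma}

\begin{proof}
\step{Columns.}
A \emph{column} describes the treatment of one pair of slots. It names a class of \(\sigma'\), a class of \(\sigma''\), a pool class of \(\sigma\), and a final class of \(\sigma\). The states must be compatible, and the final value must be at least the pool value \(v\). Let \(t\) be the sum of the first two values.

If the pool is narrow, put \(\pi=P(v)^{-6}\). Compute a multiple of \(\pi\) that lies between \(e^{t-v}-1\) and \(e^{t-v}-1+2\pi\), and is at most zero when \(t\le v\). The column also names an \emph{entry}, which may be any multiple of \(\pi\) between this bound and \(2\). There are \(\beta^{O_\eps(1)}\) columns.

We seek a multiset of columns that satisfies the following equations. It has \(M\) columns. It uses each class of \(\sigma'\), each class of \(\sigma''\), and each final class exactly as often as its count. The entries of each narrow pool sum to zero. We additionally require \(\avg(e^t-1)\le e^v-1\) in each nonempty wide pool. Any such multiset is a derivation.

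A tidy derivation gives such a multiset. In a narrow pool, the least allowed entries are at most \(2\) and have nonpositive sum, because \(e^{-3\pi}+2\pi\le1\). They can be raised until their sum is zero. In a wide pool, convexity gives the stronger inequality
\begin{equation}
\label{eq:slack}
(1+1/\beta)\avg(e^t-1)\le e^v-1.
\end{equation}

\step{Halving.}
Let \(b\) be the vector of right-hand sides of the equations. The coefficients of a column have absolute sum at most \(6\). By Lemma~\ref{lem:round}, any multiset of columns can be split into two parts, each within \(12\) of half the total in every equation. Split a solution recursively. At depth \(r\), every part is within \(24\) of \(b/2^r\). At depth \(h\), every part has at most \(25\) columns.

\step{Dynamic program.}
For \(r=h,\ldots,0\), keep \emph{records} of multisets whose sums are within \(24\) of \(b/2^r\), with one witness per record. A record holds these sums exactly. For each wide pool, it also holds an upper bound on \(\sum(e^t-1)\) and a lower bound on the number of members, each rounded to zero or a power of \(1+\beta^{-3}\). Start from all multisets of at most \(25\) columns, and form each later level by adding pairs of records. Accept a final record if its sums equal \(b\) and its bounds verify the wide conditions. The rounding, including the evaluation of exponentials, loses a factor \((1+\beta^{-3})^{O(h)}\). This is covered by \eqref{eq:slack}.

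There are \(O_\eps(\beta)\) counting equations, each with \(O(1)\) possible sums at a given depth. A narrow pool has \(O(P(v)^6)\) possible sums, and a wide pool has \(\beta^{O(1)}\) possible pairs of bounds. Since the tables are short, there are \(2^{O_\eps(\beta)}\) records.
\end{proof}

\section{Gaussian Relinking}
\label{sec:relink}

Tokens may accumulate charges at very different rates, and averaging a slow token with fast ones would overcharge it. The next lemma removes this obstacle by letting tokens exchange their futures.

Suppose that some steps of each token of a run are \emph{marked}. Token \(j\) is \emph{active} at \(I\) if it has a mark in \(I\), and \emph{passive} otherwise. Suppose also that the passive tokens at each internal node are divided into pools. At a leaf where \(j\) has charge \(c\), put \(a_I(j)=(1+\eps)(c+1/L)\). At a node with children \(I',I''\), put
\[
a_I(j)=\begin{cases}
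a_{I'}(j)+a_{I''}(j),&j\text{ is active at }I,\\
\ln\avg_i e^{a_{I'}(i)+a_{I''}(i)},&j\text{ is passive at }I,
\end{cases}
\]
where the average is over the pool of \(j\).

\begin{lemma}[Relinking]
\label{lem:relink}
If a run has all costs at most \(\beta\), then its triples can be relinked, marked, and pooled so that:
\begin{enumerate}
\item each internal node has \(O_\eps(\sqrt\beta)\) pools, each with common end states;
\item each token has at most \(2\beta/\eps\) marks, all at steps where its charge is nonzero;
\item \(a_\rt(j)\le(1+O(\eps))\beta\) for every \(j\), and \(a_I(j)\le\beta\) whenever \(j\) is passive at \(I\).
\end{enumerate}
\end{lemma}

\begin{proof}
\step{A family of distributions.}
For real \(X\), let \(\nu_X\) be the following law of a pair \((z,y)\). The \emph{label} \(z\in\eps\sqrt\beta\,\mathbb Z\) has probability proportional to \(e^{-(z-X)^2/(2\beta)}\). The difference \(y-z\) is an independent normal variable with mean zero and variance \(\beta\). Completing the square shows that the density of \(y\) is proportional to
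\[
e^{-(y-X)^2/(4\beta)}\,\theta\Bigl(\frac{X+y}2\Bigr),
\qquad
\theta(u)=\sum_z e^{-(z-u)^2/\beta}.
\]
By Poisson summation, \(\theta(u)\) is a constant multiple of
\[
1+2\sum_{k\ge1}e^{-\pi^2k^2/\eps^2}\cos\frac{2\pi ku}{\eps\sqrt\beta}.
\]
Hence \(|(\ln\theta)''|\le\eps/\beta\).

Fix \(s>0\). Divide the density under \(\nu_{X+s}\) at \(y+(1-\eps)s\) by the density under \(\nu_X\) at \(y\). The logarithm of this ratio has derivative at least
\(\eps s/(2\beta)-(s/2)\sup|(\ln\theta)''|\ge0\)
in \(y\). A nondecreasing likelihood ratio implies stochastic domination. Therefore the increasing map that carries the law of \(y\) under \(\nu_X\) to its law under \(\nu_{X+s}\) sends each \(y\) to some
\begin{equation}
\label{eq:advance}
y'\ge y+(1-\eps)s.
\end{equation}
Draw \(z'\) from its conditional law given \(y'\) under \(\nu_{X+s}\). This \emph{update} transforms \(\nu_X\) into \(\nu_{X+s}\).

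\step{The process.}
Call the paths of the given run \emph{roles}. Independently mark each of their triples, of charge \(c\), with probability \(\min\{1,c/\eps\}\). The \emph{size} of such a mark is \(\max\{c,\eps\}\). The \emph{clock} \(X\) of a role is the total size of its marks so far.

Start one token on each role, with an independent pair drawn from \(\nu_0\). Before each step, group the tokens by state and label, and permute the roles uniformly within each group. Each token then executes the triple of its current role. If the triple has a mark of size \(s\), the token receives the mark and updates its pair using \(s\) and the role's clock. The tokens form a run. At each node, pool the passive tokens by their end states and their label, which is constant on that interval.

\step{Labels and marks.}
Conditional on which triples are marked, the pairs found on the roles are at all times independent, with laws \(\nu_X\) for the respective clocks. Updates preserve this property by construction. Permutations preserve it because, given all labels, the differences \(y-z\) are independent and identically distributed.

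The expected final clock of a role is at most \(\beta\), and its random summands lie in \(\{0,\eps\}\). Apply the Chernoff bound and Gaussian tail bounds. With probability at least \(1-O(LM)e^{-\Omega(\eps^2\beta)}\), all clocks are at most \((1+\eps)\beta\), and \(|z-X|,|y-X|\le\eps\beta\) hold on all roles at all times. Only \(O(\sqrt\beta/\eps)\) labels then occur. By \eqref{eq:advance}, the total size \(s_j\) of the marks of each token \(j\) is at most \((1+O(\eps))\beta\). This proves the first two claims.

\step{Costs.}
Consider one step of token \(j\), conditional on the past and on its current role. Let \(c\) be its charge and \(s\) its mark size, with \(s=0\) if there is no mark. Then
\[
\E\,e^{(1+\eps)c-(1+2\eps)s}\le1.
\]
For \(c\ge\eps\) this holds because \(s=c\). For \(c<\eps\) it follows from \(1-e^{-(1+2\eps)\eps}\ge(1+\eps)\eps\). Consequently, for every node \(I\),
\begin{equation}
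\label{eq:super}
\E\,e^{(1+\eps)\mathrm{cost}_I(j)-(1+2\eps)s_I(j)}\le1,
\end{equation}
where \(\mathrm{cost}_I(j)\) and \(s_I(j)\) are the charge and mark size of \(j\) within \(I\).

\step{Averaging.}
Take an outcome of the process and an internal node \(I\). Within each pool, permute the tokens' sequences of roles on \(I\), and leave everything else unchanged. The result is another possible outcome, since the tokens of a pool have the same label and end states. It is equally likely: all groups have the same sizes as before, and every update involves the same token, role, and pair. The operation does not change any token's marks. It also leaves unchanged the pools at \(I\), at its ancestors, and at disjoint nodes.

Perform this operation with independent uniform permutations at all internal nodes of the subtree of \(I\), from the bottom up. The law of the outcome is preserved. By induction on height, conditional on the original outcome, the expectation of
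\(e^{(1+\eps)(\mathrm{cost}_I(j)+|I|/L)}\)
after these operations is exactly \(e^{a_I(j)}\). Thus \eqref{eq:super} gives
\[
\E\,e^{a_I(j)-(1+2\eps)s_I(j)}\le e^2.
\]
By Markov's inequality, \(a_I(j)\le(1+2\eps)s_I(j)+\eps\beta\) for all \(I\) and \(j\), except with probability \(O(LM)e^{-\eps\beta}\). This proves the third claim. Since \(LM\le4^h\) and \(\eps^2\beta\ge h/\eps\), all the required events hold together with positive probability.
\end{proof}

\section{Existence of a Short Certificate}
\label{sec:short}

Fix the run, marks, and pools of Lemma~\ref{lem:relink}. We assign a value \(t_I(j)\) to every token at every node. The table at \(I\) consists of these values with the tokens' end states. Each derivation matches the two slots of the same token.

The construction has two phases, first for passive tokens and then for active tokens. Both use the same rule to shorten the counts.

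\subsection{Pushing Lemma}

\begin{lemma}[Pushing]
\label{lem:push}
Let at most \(M\) slots lie in ordered classes \(1,\ldots,R\), and let \(\rho_1,\ldots,\rho_{R-1}\ge2\). There is a random procedure that visits the classes in order and \emph{pushes} some slots from class \(i\) to class \(i+1\), such that:
\begin{enumerate}
\item given all earlier choices, each slot present at class \(i\) is pushed with probability at most \(1/\rho_i\);
\item at most a \(1/\rho_i\) fraction of the slots originally in class \(i\) is pushed;
\item the final counts have a code of \(O(1+\log M+\sum_i\log\rho_i)\) bits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(N_i\) slots be present at class \(i<R\), including arrivals. If \(N_i<4\rho_i\), push none and put \(g_i=1\). Otherwise let \(g_i\) be the power of two in \((N_i/(8\rho_i),N_i/(4\rho_i)]\). Push the number of slots in \([g_i,2g_i)\) that leaves a multiple of \(g_i\). Choose them uniformly from the original slots or from the arrivals, whichever group is larger. Fewer than \(N_i/(2\rho_i)\) are pushed, so the first two claims hold.

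The final count is \(a_ig_i\) with \(a_i\le8\rho_i\). Moreover, \(g_{i+1}\ge g_i/(8\rho_{i+1})\): either \(g_i=1\), or at least \(g_i\) slots arrive at class \(i+1\). The total decrease of \(\log g_i\) is therefore \(O(\sum\log\rho_i)\), and its total increase exceeds this by at most \(\log M\). Write the last count in full.
\end{proof}

\subsection{Passive Values}

A node is \emph{maximal passive} for \(j\) if \(j\) is passive there but not at any proper ancestor. Once the passive values are fixed, let \(V(j)\) be the sum of the values of \(j\) at its maximal passive nodes and of its charges at marked steps.

\begin{lemma}[Passive values]
\label{lem:passive}
Wide values at most \(2\beta\) can be assigned to all passive tokens so that \(V(j)\le(1+O(\eps))\beta\) for every \(j\). At each node, they form \(O_\eps(\sqrt\beta)\) classes with a code of \(O_\eps(\beta)\) bits, and all their pools satisfy the tidy condition.
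\end{lemma}

\begin{proof}
At a leaf, use the least wide value that is at least the charge. At an internal node, use the pools of Lemma~\ref{lem:relink}. Give each pool the least wide value \(v\ge(1+1/\beta)\ln\avg e^{t'+t''}\), where \(t',t''\) are its members' values at the children. For each state pair, sort the pools by value and apply Lemma~\ref{lem:push}, with fresh randomness and
\[
\rho_i=\beta\,\frac{v_{i+1}}{v_i}\,e^{2(v_{i+1}-v_i)}.
\]
A token's value \(t_I(j)\) is that of its final class.

\step{The effect of pushing.}
Let \(1\le p\le2\). Since \((1-e^{-x})/x\) is decreasing, for \(r\ge i\) we have
\[
e^{pv_r}-1\le(e^{pv_i}-1)\frac{v_r}{v_i}e^{2(v_r-v_i)}.
\]
Multiply by the probability of reaching class \(r\), and sum over \(r\). The final value \(t\) of a token that starts in class \(i\) satisfies
\[
\E(e^{pt}-1)\le(1+2/\beta)(e^{pv_i}-1)\le e^{p(1+2/\beta)v_i}-1.
\]

\step{The effect of all levels.}
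Put \(p_H=(1+5/\beta)^{h-H}\). We claim that
\(\E\,e^{p_Ht_I(j)}\le e^{a_I(j)}\)
whenever \(j\) is passive at a node \(I\) of height \(H\). At leaves this follows from \((1+5/\beta)^{h+1}\le1+\eps\). At an internal node, \((1+1/\beta)^2(1+2/\beta)\le1+5/\beta\). Conditional on the children, the preceding bound and Jensen's inequality give
\[
\E\,e^{p_Ht_I(j)}\le\bigl(\avg e^{t'+t''}\bigr)^{p_{H-1}}\le\avg e^{p_{H-1}(t'+t'')}.
\]
The two subtrees are independent, so the claim follows by induction.

The maximal passive nodes of a token are disjoint, and hence \(\E\,e^{V(j)}\le e^{a_\rt(j)}\). By Markov's inequality and a union bound, some outcome has \(V(j)\le a_\rt(j)+\eps\beta\) for all \(j\) and all passive values at most \(2\beta\). Fix it.

\step{Code length.}
Every pool retains a slot, so all class values lie in \([1/L,2\beta]\). Each takes \(O(\log\beta)\) bits. For each state pair, the sum of \(\log\rho_i\) telescopes to \(O_\eps(\sqrt\beta\log\beta)+O(\beta)\). Lemma~\ref{lem:push} now bounds the counts. A leaf has only \(O(|Q|)\) classes, whose counts are written in full.
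\end{proof}

\subsection{Active Values}

Rounding every active value with relative error \(1/\beta\) would require about \(\beta\log\beta\) classes, which is too many. We avoid this by averaging small additions over several tree levels before rounding them.

\begin{lemma}[Active values]
\label{lem:active}
Given the passive values of Lemma~\ref{lem:passive}, narrow values can be assigned to all active tokens so that their root values are at most \((1+O(\eps))\beta\). At each node, their classes have \(\sum\log P(v)=O_\eps(\beta)\) and a code of \(O_\eps(\beta)\) bits, and all their pools satisfy the tidy condition.
\end{lemma}

\begin{proof}
\step{Construction.}
At a marked leaf with charge \(c\), use the least plain value at least \(c+\eps^2\). Then proceed height by height. At each internal node \(I\) where it is active, a token either takes a \emph{plain step} or takes part in a \emph{session}.

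If the token is active at both children, call \(I\) a \emph{branching node}; the token takes a plain step. Otherwise let \(I'\) be its active child, with value \(t\). If it has an unfinished session at \(I'\), it continues that session. If not, put \(P=P(t)\). Let \(S\) be the lowest proper ancestor of \(I'\) whose height is a multiple of \(P\), or the root if there is none. Consider the siblings of the nodes on the path from \(I'\) up to, but excluding, \(S\). The token starts a session ending at \(S\) if it is passive at all these siblings and its values there, called \emph{additions}, have sum \(\alpha\le P^{-2}\). Otherwise it takes a plain step.

In a plain step, the token joins the pool, for its end states, of the least plain value that is at least the sum of its two child values.

A session has a \emph{base} \(b\), which is \(t\) rounded up to a multiple of \(P^{-5}\). It also has a \emph{bound} \(\kappa\), which is the least number \(P^{-5}(1+\eps)^r\ge\alpha\) with integer \(r\ge0\). Sessions with the same \(S,P,b,\kappa\) and the same end states at \(S\) form a \emph{cohort}. At \(I\), the current members of a cohort with equal end states form one pool. Each member contributes a number \(x\): its addition at this level plus its value at the active child, the latter replaced by \(b\) if the session is just starting. The pool's value is
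\(\ln\avg e^x+3(P/2)^{-6}\),
rounded up to a multiple of \((P/2)^{-6}\).

Finally, for each state pair, sort the session pools together with all plain values, including unused ones. Apply Lemma~\ref{lem:push} independently at each node, with \(\rho=P(v)^6\) at a class of value \(v\). A push aborts the token's unfinished session, if any. A token pushed into a cohort's class does not join that cohort. Stop after a height if some token has by then been pushed more than \(\eps\beta\) times in total. We show below that pool values stay below \(2\beta\) until then, so the construction is well defined.

\step{The outcome of a session.}
Call a member's value minus \(b\) its \emph{offset}. Offsets are nonnegative. A cohort spans at most \(P\) heights, and its largest offset grows by at most \(\kappa+256P^{-6}\) per height. Since \(\kappa\le2P^{-2}\), all offsets are at most \(3/P\). A session pool therefore has value \(v\le t+4\eps^3\le2t\), so \(P(v)\in\{P/2,P\}\). Thus \(v\) is narrow and the pool is tidy.

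Suppose that the cohort contains \(N\) sessions in total. Consider the sum of \(e^{\mathrm{offset}}-1\) over its current members. Exact averaging preserves this sum, and aborting a session cannot increase it. Additions and rounding increase it by at most \(e^{3/P}N(\kappa+256P^{-5})\) overall. By the second part of Lemma~\ref{lem:push}, at most \(64P^{-6}N\) sessions are aborted per height. At least \((1-\eps)N\) therefore reach \(S\), where they form a single pool. Its offset is at most \((1+O(\eps))\kappa+O(P^{-5})\). Hence a completed session ends, before any push at \(S\), with a value between \(t\) and
\begin{equation}
\label{eq:session}
t+(1+O(\eps))\alpha+O(P^{-5}).
\end{equation}

\step{The total error of one token.}
Fix a token that has been pushed at most \(\eps\beta\) times. We show by induction on height that the sum of its values at its active nodes of that height is at most \((1+O(\eps))\beta\le2\beta\). This holds both before and after the pushes at that height.

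The sum is at most \(V(j)\), plus \(2\eps^2\) per mark, plus the errors introduced by pushes, sessions, and plain steps. There are at most \(2\beta/\eps\) marks and fewer branching nodes. We bound each source of error.

\begin{itemize}
\item \emph{Pushes.} Consecutive classes differ by at most \(\eps^{12}\). A session aborted by a push has error at most \(4\eps^3\). Together these contribute less than one per push.

\item \emph{Unfinished sessions.} Each has error at most \(4\eps^3\), and there is at most one per mark.

\item \emph{Completed sessions.} The terms \(O(\eps)\alpha\) in \eqref{eq:session} sum to \(O(\eps)V(j)\). If a session spans \(P\) levels, charge its term \(O(P^{-5})\) to its starting node and the next \(P-1\) nodes. Each has value at least \(\beta/P^6\), so its charge is \(O(1/\beta)\) times its value. By the induction hypothesis, these charges total \(O(h)\).

A shorter session either ends at the root, which happens at most once, or starts at a height not divisible by \(P\). The latter cannot happen at a leaf. Nor can it happen directly after a completed session without a push, since that session had parameter at least \(P\). It therefore follows a push or a plain step, and we charge its term \(O(P^{-5})\) to that push or step.

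\item \emph{Plain steps.} Including the charge just described, a plain step with child values \(t',t''\) has error \(O(P(t'+t'')^{-4})=O(\eps^{12})\). Charge this to the node itself if it is a branching node. Charge it to the passive child if that child's value is at least \(\eps^2\).

In the remaining case the passive value is smaller than the active value \(t\), so the error is \(O(P^{-4})\) with \(P=P(t)\). No session could start, for one of two reasons. The first is a branching node within the next \(P\) levels; charge the lowest such node. For each \(P\) it is charged by at most \(2P\) steps, so its total charge is \(O(\sum_PP^{-3})=O(\eps^9)\). The second is that the additions sum to more than \(P^{-2}\); charge each addition \(O(P^{-2})\) times its value. For each \(P\) it is charged by at most \(P\) steps, so its total charge is \(O(\sum_PP^{-1})=O(\eps^3)\) times its value. Here the sums run over powers of two \(P\ge\eps^{-3}\).
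\end{itemize}
All these errors total \(O(\eps\beta)\), which completes the induction.

\step{The number of pushes.}
A token in a class of value \(v\) is pushed with probability at most \(P(v)^{-6}\le v/\beta\). Each further push has conditional probability at most \(\eps^{18}\). Its number \(Y\) of pushes at that node thus satisfies \(\E\,e^Y\le1+6v/\beta\). Given the lower heights, the nodes of one height are independent, and the token's values there sum to at most \(2\beta\). Hence its total number \(Y_j\) of pushes, up to stopping, satisfies \(\E\,e^{Y_j}\le e^{12h}\). The construction stops with probability at most
\(Me^{12h-\eps\beta}<1\). Fix an outcome in which it does not stop.

\step{Code length.}
The values \(v\le4\beta\) with \(P(v)=P\) lie in an interval of length \(O_\eps(\beta/P^6)\). It contains \(O_\eps(\beta/P^2)\) plain values and \(O_\eps(\beta/P)\) possible bases. There are \(O_\eps(\log P)\) possible bounds \(\kappa\), and the node and \(P\) determine \(S\). Pools with \(P(v)=P\) arise only from sessions with parameter \(P\) or \(2P\). A node therefore has \(O_\eps(\beta\log P/P)\) classes with \(P(v)=P\), and
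\[
\sum_{\text{classes}}\log P(v)=O_\eps\Bigl(\beta\sum_P\frac{\log^2P}{P}\Bigr)=O_\eps(\beta).
\]
Because all plain values are listed, the value following \(v\) is at most \(P(v)^2\) units of \(P(v)^{-6}\) away. It takes \(O(\log P(v))\) bits. Lemma~\ref{lem:push} gives \(O_\eps(\beta)\) bits for the counts. A leaf has at most one active token.
\end{proof}

\section{Main Result}
\label{sec:main}

\begin{theorem}
\label{thm:token}
Fix \(\eps\) and \(Q\). Given a token system and a bound \(B>0\) such that some run has all costs at most \(B\), a deterministic polynomial-time algorithm finds a run with all costs at most \((1+O(\eps))B\).
\end{theorem}

\begin{proof}
Normalize as in Section~\ref{sec:overview}, so that \(B=\beta\), and enumerate the short tables. At each leaf, retain those obtainable from a listed move by raising charges. This is a direct test, since a move has at most one nonzero charge. At each internal node, retain every short table that Lemma~\ref{lem:test} derives from tables retained at the children, and store its derivation. At the root, choose a retained table whose largest slot value is smallest. All this takes polynomial time.

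By Lemmas~\ref{lem:relink}, \ref{lem:passive}, and~\ref{lem:active}, there is a certificate of short tables, with tidy derivations, whose root slots have value at most \((1+O(\eps))\beta\). A token passive at the root has value \(V(j)\) there. Every table of this certificate is retained. Lemma~\ref{lem:realize} converts the chosen root table into a run, and its loss is \(\ln M\le h\le\eps^3\beta\).
\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed \(\eps>0\), there is a deterministic polynomial-time algorithm that takes an arbitrary-deadline sporadic task system and a number \(m\) of identical processors, and either returns a speed-\((1+\eps)\) partition or correctly reports that no speed-one partition exists. Consequently, minimizing the speed needed for partitioned EDF scheduling admits a PTAS.
\end{theorem}

\begin{proof}
Construct the token system of Lemma~\ref{lem:accounts}, and run the algorithm of Theorem~\ref{thm:token} with \(B=1\). If a speed-one partition exists, we obtain a partition with loads at most \(1+c\eps\), for an absolute constant \(c\). Loads are computable in polynomial time. Report nonexistence if no partition is produced or this bound fails. Otherwise Lemma~\ref{lem:profile} and Theorem~\ref{thm:dbf} show that the partition is schedulable at speed \(1+O(\eps)\). Rescaling \(\eps\) proves the first statement.

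For the second, a single task needs speed \(\max\{C_i/D_i,C_i/T_i\}\). Let \(s_0\) be the largest of these numbers. Since speed is subadditive, the optimum lies in \([s_0,ns_0]\). Apply the algorithm with execution times divided by \(s_0(1+\eps)^r\), for \(r=0,1,\ldots\), and return the first partition found. Its speed is at most \((1+\eps)^2\) times the optimum.
\end{proof}

\section{Discussion}
\label{sec:discussion}

The problem contains makespan minimization, which is strongly NP-hard. It therefore has no fully polynomial scheme unless \(\mathrm P=\mathrm{NP}\). Our exponent depends very heavily on \(\eps\), and the algorithm is a complexity result rather than a practical partitioning method. We do not know whether the exponent can be made independent of \(\eps\).

The comparison with an optimal partition is necessary. The \(m+1\) identical tasks \((m,m+1,m+1)\) are feasible with migration at speed one, but every partition needs speed \(2m/(m+1)\). Fixed-priority scheduling and processors of different speeds are not treated here.

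\section{Conclusion}
\label{sec:conclusion}

Partitioned EDF scheduling of sporadic tasks on identical processors can be approximated within any fixed speed factor above one in polynomial time. Exact analysis is coNP-hard already on one processor, yet with a small speed margin, arbitrary deadlines admit a PTAS just as implicit deadlines do. The proof uses the task model only through its window-and-tail profiles, and Theorem~\ref{thm:token} does not use it at all.

\begin{thebibliography}{99}\small

\bibitem[Albers and Slomka(2004)]{albers2004}
K. Albers and F. Slomka. An event stream driven approximation for the analysis of real-time systems. In \emph{ECRTS}, 2004.

\bibitem[Bansal et~al.(2014)]{bansal2014}
N. Bansal, C. Rutten, S. van der Ster, T. Vredeveld, and R. van der Zwaan. Approximating real-time scheduling on identical machines. In \emph{LATIN}, LNCS 8392, pages 550--561, 2014.

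\bibitem[Baruah(2011)]{baruah2011}
S. Baruah. The partitioned EDF scheduling of sporadic task systems. In \emph{RTSS}, 2011.

\bibitem[Baruah and Fisher(2005)]{baruah2005}
S. Baruah and N. Fisher. The partitioned multiprocessor scheduling of sporadic task systems. In \emph{RTSS}, 2005.

\bibitem[Baruah et~al.(1990)]{baruah1990}
S. Baruah, A. Mok, and L. Rosier. Preemptively scheduling hard-real-time sporadic tasks on one processor. In \emph{RTSS}, pages 182--190, 1990.

\bibitem[Beck and Fiala(1981)]{beck1981}
J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics}, 3, 1981.

\bibitem[Chekuri and Khanna(2004)]{chekuri2004}
C. Chekuri and S. Khanna. On multidimensional packing problems. \emph{SIAM Journal on Computing}, 33, 2004.

\bibitem[Chen and Chakraborty(2011)]{chen2011}
J.-J. Chen and S. Chakraborty. Resource augmentation bounds for approximate demand bound functions. In \emph{RTSS}, 2011.

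\bibitem[Chen and Chakraborty(2012)]{chen2012}
J.-J. Chen and S. Chakraborty. Partitioned packing and scheduling for sporadic real-time tasks in identical multiprocessor systems. In \emph{ECRTS}, 2012.

\bibitem[Chen et~al.(2018)]{chen2018}
J.-J. Chen, N. Bansal, S. Chakraborty, and G. von der Br\"uggen. Packing sporadic real-time tasks on identical multiprocessor systems. In \emph{ISAAC}, 2018. arXiv:1809.04355.

\bibitem[Eisenbrand and Rothvo{\ss}(2010)]{eisenbrand2010}
F. Eisenbrand and T. Rothvo{\ss}. EDF-schedulability of synchronous periodic task systems is coNP-hard. In \emph{SODA}, 2010.

\bibitem[Ekberg and Baruah(2021)]{ekberg2021}
P. Ekberg and S. Baruah. Partitioned scheduling of recurrent real-time tasks. In \emph{RTSS}, 2021.

\bibitem[Ekberg and Yi(2015)]{ekberg2015}
P. Ekberg and W. Yi. Uniprocessor feasibility of sporadic tasks with constrained deadlines is strongly coNP-complete. In \emph{ECRTS}, 2015.

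\bibitem[Fernandez de la Vega and Lueker(1981)]{vega1981}
W. Fernandez de la Vega and G. Lueker. Bin packing can be solved within \(1+\eps\) in linear time. \emph{Combinatorica}, 1, 1981.

\bibitem[Han et~al.(2018)]{han2018}
X. Han, L. Zhao, Z. Guo, and X. Liu. An improved speedup factor for sporadic tasks with constrained deadlines under dynamic priority scheduling. arXiv:1807.08579, 2018.

\bibitem[Harbourne et~al.(2026)]{harbourne2026}
C. Harbourne, N. Fisher, K. Yang, P. Ekberg, S. Baruah, and Z. Guo. The complexity of value optimization in sporadic task systems. arXiv:2610.34725, 2026.

\bibitem[Hochbaum and Shmoys(1987)]{hochbaum1987}
D. Hochbaum and D. Shmoys. Using dual approximation algorithms for scheduling problems: theoretical and practical results. \emph{Journal of the ACM}, 34, 1987.

\bibitem[Jansen and Rohwedder(2023)]{jansen2023}
K. Jansen and L. Rohwedder. On integer programming, discrepancy, and convolution. \emph{Mathematics of Operations Research}, 48, 2023. arXiv:1803.04744.

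\bibitem[Karp et~al.(1987)]{karp1987}
R. Karp, F. Leighton, R. Rivest, C. Thompson, U. Vazirani, and V. Vazirani. Global wire routing in two-dimensional arrays. \emph{Algorithmica}, 2, 1987.

\bibitem[Liu et~al.(2021)]{liu2021}
X. Liu, Z. Chen, X. Han, Z. Sun, and Z. Guo. Tighter bounds of speedup factor of partitioned EDF for constrained-deadline sporadic tasks. In \emph{RTSS}, 2021.

\bibitem[Micciancio and Regev(2007)]{micciancio2007}
D. Micciancio and O. Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM Journal on Computing}, 37, 2007.

\bibitem[Mok(1983)]{mok1983}
A. Mok. \emph{Fundamental Design Problems of Distributed Systems for the Hard-Real-Time Environment}. PhD thesis, MIT, 1983.

\bibitem[Raghavan(1988)]{raghavan1988}
P. Raghavan. Probabilistic construction of deterministic algorithms: approximating packing integer programs. \emph{Journal of Computer and System Sciences}, 37, 1988.

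\end{thebibliography}

\end{document}
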